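\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\theorembodyfont{\slshape}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newenvironment{proof}{\noindent{\scshape Proof.}}{\hspace*{2mm} $\square$ \medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\card}{card}

\title{A short proof of fluctuation and fixation \\
       in the one-dimensional constrained voter model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 In the constrained voter model, individuals hold one of $F$ ordered opinions and copy only those
 neighbors whose opinion is within $\theta$ of their own.
 Lanchier and Scarlatos proved that the model on $\Z$ fluctuates and clusters for every nondegenerate
 product measure exactly when $F \leq 2 \theta + 1$, and they found three regimes of fixation.
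 We give a short self-contained proof of all these results.
 The three regimes follow from a single submartingale, with no large deviation estimate and no
 numerical computation.
 The proof also enlarges them: the uniform product measure leads to fixation as soon as
 $F \geq 4 \theta$, which includes the case of four opinions and threshold one.
\end{abstract}


\section{Introduction}
\label{sec:intro}

 V\'azquez, Krapivsky and Redner \cite{VKR} modified the voter model \cite{CS, HL} by allowing three
 opinions and forbidding the two extreme ones to influence each other.
 Lanchier and Scarlatos \cite{LS} studied the version with any number of opinions and any confidence
 threshold, and located its phase transition in one dimension.
 The purpose of this paper is to give a simpler proof of their two theorems. \vspace*{8pt}

\noindent{\bf Model description} --
 Fix integers $F \geq 2$ and $\theta \geq 1$, and a connected graph which is either finite or $\Z$.
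 At time $t$, vertex $x$ holds an opinion $\eta_t (x) \in \{1, \ldots, F \}$.
 Call an edge {\bf open} when the opinions at its endpoints differ by at most $\theta$.
 Each endpoint of an open edge copies the other at rate one, and there are no other transitions.
 The initial opinions are always taken independent and identically distributed, with
\begin{equation}
\label{eq:initial}
 \rho_j \ := \ P \,(\eta_0 (x) = j) \ > \ 0 \quad \hbox{for} \quad j = 1, \ldots, F,
\end{equation}
 and we set $\rho_j := 0$ for all other integers $j$.
 The process {\bf fluctuates} if almost surely every vertex changes opinion infinitely often, and
 {\bf fixates} if almost surely every vertex does so finitely often.
 It {\bf clusters} if $P \,(\eta_t (x) \neq \eta_t (y)) \to 0$ as $t \to \infty$ for all $x$ and $y$.
 On $\Z$, by translation invariance and a union bound, it is enough to check this for $x = 0$ and
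 $y = 1$. \vspace*{8pt}

\noindent{\bf Main results} --
 The first statement is Theorem 1 of \cite{LS}.
\begin{theor} --
\label{th:fluctuation}
 Let $F \leq 2 \theta + 1$. Under \eqref{eq:initial},
\begin{enumerate}
 \item[a.] fluctuation and clustering both occur on $\Z$;
 \item[b.] on every finite connected graph, consensus is reached with probability at least
  $$ \rho_{F - \theta} + \rho_{F - \theta + 1} + \cdots + \rho_{\theta + 1} \ > \ 0. $$
\end{enumerate}
\end{theor}
 The second statement contains Theorem 2 of \cite{LS}.
\begin{theor} --
\label{th:fixation}
 Suppose that $\rho_1 = \rho_F > 0$ and $\rho_2 = \cdots = \rho_{F - 1} > 0$.
 Under each of the following conditions, the process on $\Z$ fixates and does not cluster:
\begin{enumerate}
 \item[a.] $F > 2 \theta + 1$ and $\rho_2 \leq 1 / (F + 2 \theta - 2)$;
 \item[b.] $\theta / F \leq 1/4$ and $\rho_1 = \rho_2$;
 \item[c.] $F = 4$, $\theta = 1$ and $\rho_2 \leq 1/4$.
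\end{enumerate}
\end{theor}
 Theorems \ref{th:fluctuation}.a and \ref{th:fixation}.a together give the main result of \cite{LS}:
 the process on $\Z$ fluctuates and clusters for all choices of the densities \eqref{eq:initial}
 if and only if $F \leq 2 \theta + 1$.
 In \cite{LS}, part~a of Theorem~\ref{th:fixation} is stated for $\rho_2$ small enough, part~b for
 $F$ large and $\theta / F < c_+ \approx 0.21851$, and part~c for $\rho_2 < 0.2134$.
 Fixation in the uniform case $\rho_2 = 1/4$ of part~c is suggested there but not proved.
 As in \cite{LS}, we do not claim fixation for all densities when $F > 2 \theta + 1$.

 The proof of fixation in \cite{LS} adapts a method of Bramson and Griffeath \cite{BG89}.
 Disagreements are viewed as piles of particles, each edge is weighted according to the worst that
 can happen to its pile, and the weights are controlled by large deviation estimates.
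 Parts~b and~c then require six further lemmas estimating the effect of various collisions.
 The later paper \cite{LS17} extends the method to general opinion graphs.
 In the uniform case, it reaches $F / \theta > (10 + \sqrt{10}) / 3 \approx 4.39$ for large $\theta$
 and $F \geq 6$ for $\theta = 1$.

 Our proof has two steps.
 We first show that the process always fixates or clusters, so that each theorem on $\Z$ reduces to
 ruling out one of the two.
 Fixation is easily ruled out when $F \leq 2 \theta + 1$.
 To rule out clustering, we split the opinions into two camps and put weights on the maximal
 intervals held by one camp, instead of on the edges.
 The weight of an interval is an affine function of the proportion of its members who cannot interact
 with the other camp.
 The total weight is a submartingale, essentially because $s \mapsto 1/s$ is convex.

 Several ingredients are borrowed, although we prove all that we use apart from textbook facts.
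 The martingale that counts the descendants of a vertex comes from \cite[section 4]{LS}, which follows
 \cite{BG89, LS13}.
 The identity \eqref{eq:transport} below is an instance of mass transport \cite{Hag} and is classical
 for the voter model; see \cite{BG80}.
 The proof of Theorem \ref{th:fluctuation}.b is a condensed form of the one in \cite{LS}, whose idea
 goes back to \cite{L10}; see also \cite{HaL}.
 The closest relative of our submartingale that we know of is due to Berenbrink, G\"otte, Hoefer and
 Koglin \cite{BGHK}.
 On the complete graph, they bound the survival probability of an opinion by showing that its share
 among the opinions compatible with it increases in expectation.
 The sum over intervals, and its use to prove fixation, appear to be new. \vspace*{8pt}

\noindent{\bf Structure of the paper} --
 Section \ref{sec:coupling} relates fixation, clustering and fluctuation for arbitrary parameters,
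 and Theorem \ref{th:fluctuation} is deduced in section \ref{sec:fluctuation}.
 Section \ref{sec:condition} introduces the submartingale and derives a criterion for fixation, which
 section \ref{sec:fixation} checks in the three cases of Theorem \ref{th:fixation}.


\section{Coupling with a system of families}
\label{sec:coupling}

 We build the process on $\Z$ in the manner of Harris \cite{Har}.
 For each ordered pair of neighbors, arrows $x \to y$ occur at the times of an independent rate one
 Poisson process.
 Besides her opinion, the individual at $x$ carries a label $a_t (x)$, with $a_0 (x) = x$.
 When an arrow $x \to y$ crosses an open edge, $y$ takes both the opinion and the label of $x$, even if
 the two opinions already agree.
 Up to any given time, the edges that have had no arrow cut $\Z$ into finite pieces, and in each piece
 the updates are made in chronological order.
 Each update preserves the two properties
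 $$ \eta_t (x) = \eta_0 (a_t (x)) \quad \hbox{and} \quad x \mapsto a_t (x) \ \hbox{is nondecreasing}. $$
 The {\bf family} of $z$, defined as $I_t (z) := \{x : a_t (x) = z \}$, is thus a finite interval,
 possibly empty.

 The initial opinion at $x$ and the arrows leaving $x$ form an i.i.d.\ sequence indexed by $x$.
 By the ergodic theorem, the translates $A_z$ of any event $A_0$ therefore satisfy
\begin{equation}
\label{eq:ergodic}
 P \,(A_0) > 0 \quad \Longrightarrow \quad
 \{z : A_z \ \hbox{occurs} \} \ \hbox{is a.s.\ unbounded above and below}.
\end{equation}
 Also, the derivative of $P \,(\eta_t (0) = j)$ in $t$ is
 $$ \sum_{y = \pm 1} E \,\big[\ind \{\{0, y \} \ \hbox{is open at time} \ t \} \,
    (\ind \{\eta_t (y) = j \} - \ind \{\eta_t (0) = j \}) \big], $$
 and the two terms cancel by translation invariance. Hence
\begin{equation}
\label{eq:density}
 P \,(\eta_t (x) = j) \ = \ \rho_j \ \in \ (0, 1) \quad \hbox{for all $x$, all $t$ and all opinions $j$}.
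\end{equation}

\begin{lemma} --
\label{lem:dichotomy}
 The process on $\Z$ fixates or clusters.
\end{lemma}
\begin{proof}
 An empty family stays empty, and a nonempty one changes only through its two boundary edges.
 Each of these edges, while open, adds one vertex at rate one and removes one at rate one.
 So $\card I_t (z)$ is a nonnegative martingale, and it converges almost surely.
 Since it jumps by $\pm 1$ whenever the family changes, $I_t (z)$ is eventually equal to a fixed finite
 interval $I_{\infty} (z)$.

 Suppose first that $P \,(I_{\infty} (0) \neq \varnothing) > 0$, and fix $x$.
 The nonempty intervals $I_{\infty} (z)$ are disjoint and ordered like their labels.
 By \eqref{eq:ergodic}, almost surely one of them, $I_{\infty} (z_-)$, lies to the left of $x$ and
 another, $I_{\infty} (z_+)$, lies to its right.
 Then $z_- < a_t (x) < z_+$ for all large $t$.
 The finitely many families with these labels eventually stop changing, so $a_t (x)$ and $\eta_t (x)$
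 are eventually constant.
 The process fixates.

 Suppose now that $P \,(I_{\infty} (0) \neq \varnothing) = 0$.
 If $\eta_t (0) \neq \eta_t (1)$ then $0$ is the rightmost vertex of its family.
 With the convention $\max \varnothing = - \infty$, the probability of this last event is
\begin{equation}
\label{eq:transport}
 \sum_{z \in \Z} P \,(\max I_t (z) = 0) \ = \ \sum_{z \in \Z} P \,(\max I_t (0) = - z)
 \ = \ P \,(I_t (0) \neq \varnothing),
\end{equation}
 which tends to zero. The process clusters.
\end{proof}

\begin{lemma} --
\label{lem:fluctuation}
 If the process on $\Z$ clusters, then it fluctuates.
\end{lemma}
\begin{proof}
 Fix an opinion $j$ and let $A_x$ be the event that $\eta_t (x) = j$ for all large $t$.
 Fatou's lemma, clustering and \eqref{eq:density} give, for every $n$,
 $$ P \,\Big(\bigcup_{|x| \leq n} A_x \Big) \ \leq \
    \liminf_{t \to \infty} \,P \,(\eta_t (x) = j \ \hbox{for some} \ |x| \leq n) \ = \ \rho_j. $$
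 Thus $P \,(\bigcup_x A_x) \leq \rho_j < 1$, and \eqref{eq:ergodic} forces $P \,(A_x) = 0$ for all $x$.
\end{proof}


\section{Proof of Theorem \ref{th:fluctuation}}
\label{sec:fluctuation}

 Since $F \leq 2 \theta + 1$, there is an opinion $c$ with $F - \theta \leq c \leq \theta + 1$.
 Such an opinion is within $\theta$ of all the others, so every edge with an endpoint of opinion $c$
 is open. \vspace*{8pt}

\noindent{\bf Part a} --
 By Lemmas \ref{lem:dichotomy} and \ref{lem:fluctuation}, we only need to exclude fixation.
 Assume that the process fixates, with limit $\eta_{\infty}$.
 By \eqref{eq:density}, we have $P \,(\eta_{\infty} (0) = c) = \rho_c > 0$, so by \eqref{eq:ergodic}
 almost surely some vertex has final opinion $c$.
 This vertex sends arrows to both neighbors at arbitrarily large times, so they also have final
 opinion $c$.
 By induction $\eta_{\infty} \equiv c$ almost surely, which contradicts $\rho_c < 1$.
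 \hspace*{2mm} $\square$ \vspace*{8pt}

\noindent{\bf Part b} --
 Let the graph have $N$ vertices, of which $X_t$ hold opinion $c$ at time $t$.
 Each edge with exactly one endpoint of opinion $c$ moves $X_t$ up by one at rate one and down by one
 at rate one.
 So $X_t$ is a bounded integer-valued martingale, eventually equal to its limit $X_{\infty}$.
 As the graph is connected, $X_t$ jumps at rate at least two while $0 < X_t < N$.
 Hence $X_{\infty} \in \{0, N \}$ and
 $$ P \,(\hbox{consensus on} \ c) \ = \ E X_{\infty} / N \ = \ E X_0 / N \ = \ \rho_c. $$
 Summing over the opinions $c$ with $F - \theta \leq c \leq \theta + 1$ gives the bound.
 \hspace*{2mm} $\square$


\section{Sufficient condition for fixation}
\label{sec:condition}

 Fix an integer $1 \leq m < F$ and split the opinions into the {\bf left camp} $\{1, \ldots, m \}$ and
 the {\bf right camp} $\{m + 1, \ldots, F \}$.
 Call an opinion $j$, or a vertex that holds it, {\bf moderate} if $m - \theta < j \leq m + \theta$ and
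 {\bf radical} otherwise.
 The point of this definition is that
\begin{equation}
\label{eq:moderate}
 \hbox{an open edge between the two camps has two moderate endpoints.}
\end{equation}
 Consider a configuration $\eta$ on the finite path $\{1, \ldots, n \}$.
 A {\bf block} is a maximal interval of vertices whose opinions are in the same camp.
 We give a block $B$ with $s$ vertices, $k$ of them radical, the weight
 $$ w (B) \ := \ 2k / s - 1 \ \in \ [-1, 1], \qquad \hbox{and we set} \qquad
    W (\eta) \ := \ \sum_{\mathrm{blocks} \ B} w (B). $$
 Write $\eta^{x \to y}$ for the configuration obtained when $y$ copies $x$.
 The generator $L$ of the process on the path satisfies
 $$ L W (\eta) \ = \sum_{\{x, x + 1 \} \ \mathrm{open}} \Delta_x (\eta) \quad \hbox{where} \quad
    \Delta_x (\eta) \ := \ W (\eta^{x \to x + 1}) + W (\eta^{x + 1 \to x}) - 2 \,W (\eta). $$

\begin{lemma} --
\label{lem:weight}
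 We have $\Delta_x (\eta) \geq 0$ for every open edge $\{x, x + 1 \}$.
\end{lemma}
\begin{proof}
 If the edge lies inside a block, the two updates preserve the partition into blocks and change the
 number of radicals in that block by opposite amounts, so $\Delta_x (\eta) = 0$.

 If the edge joins two blocks, we perform each update in two steps.
 In the first step, the updated vertex leaves its block and joins the block across the edge.
 A block that becomes empty is kept for now, with weight $-1$.
 By \eqref{eq:moderate}, the vertex is moderate before and after the update, so no block gains or loses
 a radical.
 Consider either of the two blocks, with $s$ vertices and $k$ radicals.
 Its size becomes $s + 1$ under one update and $s - 1$ under the other.
 If $s \geq 2$ then
 $$ \frac{k}{s + 1} + \frac{k}{s - 1} \ \geq \ \frac{2k}{s}, $$
 while if $s = 1$ then $k = 0$ and its weight remains $-1$ under both updates.
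 So the first steps of the two updates, taken together, make a nonnegative contribution to
 $\Delta_x (\eta)$.

 The second step is needed only when a block has become empty.
 We discard it, which raises the total weight by one.
 If it lay between two blocks, these are now adjacent and in the same camp, and we merge them.
 The weight of their union is a weighted average of their two weights, hence at least the smaller one.
 The merger thus costs at most the larger weight, which is at most one.
 So the second step never lowers the total weight.
\end{proof}

 To turn this into a criterion, we introduce the initial proportions of radicals in the two camps:
 $$ \alpha \ := \ P \,(\eta_0 (0) \leq m - \theta \mid \eta_0 (0) \leq m) \quad \hbox{and} \quad
    \beta  \ := \ P \,(\eta_0 (0) > m + \theta \mid \eta_0 (0) > m). $$

\begin{lemma} --
\label{lem:criterion}
 Assume \eqref{eq:initial} and $\alpha + \beta \geq 1$.
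 Then the process on $\Z$ fixates and does not cluster.
\end{lemma}
\begin{proof}
 By Lemma \ref{lem:dichotomy}, it suffices to exclude clustering.
 Let $\bar \eta_t$ be the process on $\{1, \ldots, n \}$ built from the same initial opinions as
 $\eta_t$ and from the arrows inside this path.
 Lemma \ref{lem:weight} gives
\begin{equation}
\label{eq:monotone}
 E \,W (\bar \eta_t) - E \,W (\bar \eta_0) \ = \ \int_0^t E \,L W (\bar \eta_u) \,du \ \geq \ 0.
\end{equation}
 We estimate the two terms on the left as $n \to \infty$, with $t$ fixed.

 Let $q := \rho_1 + \cdots + \rho_m$.
 Counting blocks by their left endpoints, we see that each camp initially has $n q (1 - q) + O (1)$
 blocks on average.
 Given the initial camps of all the vertices, each left block has mean weight $2 \alpha - 1$ and each
 right block has mean weight $2 \beta - 1$. Therefore
\begin{equation}
\label{eq:start}
 E \,W (\bar \eta_0) \ = \ 2 n q (1 - q)(\alpha + \beta - 1) + O (1).
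\end{equation}

 Next, let a marker $l_t$ start at $0$ and follow every arrow pointing to the right from its position,
 whether or not the edge is open.
 Let $r_t$ start at $n + 1$ and follow likewise the arrows pointing to the left.
 Every update preserves the property that $\bar \eta_t (x) = \eta_t (x)$ for $l_t < x < r_t$.
 At most $l_t + (n + 1 - r_t)$ edges of the path have an endpoint outside this range, and this bound
 has mean $2t$.
 Now $W$ is at most the number of blocks, which is at most one plus the number of edges whose
 endpoints disagree. Therefore
\begin{equation}
\label{eq:end}
 E \,W (\bar \eta_t) \ \leq \ 1 + 2t + n \,P \,(\eta_t (0) \neq \eta_t (1)).
\end{equation}
 Combining \eqref{eq:monotone}--\eqref{eq:end}, dividing by $n$ and letting $n \to \infty$, we obtain
\begin{equation}
\label{eq:disagree}
 P \,(\eta_t (0) \neq \eta_t (1)) \ \geq \ 2 q (1 - q)(\alpha + \beta - 1) \quad \hbox{for all} \quad t \geq 0.
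\end{equation}
 This excludes clustering when $\alpha + \beta > 1$, which is all that the results of \cite{LS} require.

 For the case of equality, suppose that the vertices $x - 2, \ldots, x + 2$ of the path hold the
 moderate opinions $m, m + 1, m, m + 1, m$.
 The second step of the update $x + 1 \to x$ then replaces three blocks of weight $-1$ by a single one,
 so $\Delta_x \geq 2$ by the proof of Lemma \ref{lem:weight}.
 With probability at least $\delta := \rho_m^3 \,\rho_{m + 1}^2 \,e^{-10}$, this pattern is present
 initially and no arrow points at these five vertices by time one.
 For $t \geq 1$, the integral in \eqref{eq:monotone} is thus at least $2 \delta \,(n - 4)$.
 This adds $2 \delta > 0$ to the right-hand side of \eqref{eq:disagree} and again excludes clustering.
\end{proof}


\section{Proof of Theorem \ref{th:fixation}}
\label{sec:fixation}

 When $\theta < m < F - \theta$, the opinions $1$ and $F$ are radical, and the moderates of each camp
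 have density $\theta \rho_2$.
 It suffices to find such an $m$ for which the radicals of each camp have density at least
 $\theta \rho_2$, since then $\alpha, \beta \geq 1/2$ and Lemma \ref{lem:criterion} applies.
\begin{enumerate}
 \item[a.] Take $m = \theta + 1$.
  The radicals of each camp have density at least $\rho_1$, and the assumption on $\rho_2$ gives
  $2 \rho_1 = 1 - (F - 2) \,\rho_2 \geq 2 \theta \rho_2$.
 \item[b.] Take $m = 2 \theta$.
  The left camp has $\theta$ radical opinions and the right camp has $F - 3 \theta \geq \theta$ of them,
  each with density $\rho_2$.
 \item[c.] This is part a with $F = 4$ and $\theta = 1$. \hspace*{2mm} $\square$
\end{enumerate}


\end{document}
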